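# A short proof of Steinerberger's Hessian estimate for the torsion function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinerberger proved that, on a bounded convex planar domain, the largest eigenvalue of the Hessian of the torsion function at its maximum is at most $-c_1\exp(-c_2\,\mathrm{diam}/\mathrm{inrad})$. We give a one-page proof with $c_1=\pi^2/8$ and $c_2=\pi/\sqrt2$. It uses one explicit comparison function, the maximum principle, and the Jordan curve theorem for polygons. As a supplement, the same method shows that the best possible value of $c_2$ is $\pi/4$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with diameter $D$ and inradius $r$. No smoothness is assumed. Its torsion function $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ solves
$$-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
and is positive in $\Omega$. Let $z_0$ be a maximum point of $u$, and put
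$$M=u(z_0),\qquad \varepsilon=-\lambda_{\max}\big(\nabla^2u(z_0)\big).$$
The Hessian at $z_0$ is negative semidefinite with trace $-1$, so $0\le\varepsilon\le\frac12$.

We prove the main theorem of Steinerberger [8, Theorem 1] in the following explicit form.

**Theorem 1.** *For every bounded convex planar domain,*
$$\lambda_{\max}\big(\nabla^2u(z_0)\big)\le-\frac{\pi^2}{8}\exp\Big(-\frac{\pi}{\sqrt2}\,\frac Dr\Big).$$

### Previous work

Makar-Limanov [7] showed that $\sqrt u$ is concave and that $z_0$ is unique. Steinerberger [8] proved Theorem 1 with unspecified universal constants, and observed that rectangles make the exponential dependence necessary. Beck [1] obtained matching upper and lower Hessian bounds for elongated convex domains under an additional hypothesis on their shape. The estimate fails without convexity. See Chen and Luo [2] and, for simply connected domains, Liang, Luo and Wang [6] and Edwards, Lundberg and Ramachandran [4]. All these later papers refer to [8] for the general convex case, and I know of no other proof of it.

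The proof in [8] subtracts from $u$ the torsion function of a rectangle with the same value and gradient at $z_0$. It then needs a *quantitative* lower bound for the Hessian of the harmonic difference. That bound uses a Riemann map, Koebe's theorem, harmonic measure estimates, and a new inequality for the Fourier coefficients of functions with few sign changes. The Fourier inequality is in turn proved by heat flow and compactness.

### What is new

We match the Hessian as well as the value and gradient, by comparing $u$ with
$$v(x,y)=\frac{\pi^2}{8}-\frac{y^2}{2}-\varepsilon\cosh x\cos y .$$
No estimate for the harmonic difference is then needed. A *qualitative* count of signs suffices, and the exponential in the theorem is the $\cosh$ in this formula. This removes all the tools just listed, as well as the Fourier series for the rectangle and Makar-Limanov's theorem.

The sign count itself is classical, and a version appears in [8, Lemma 3]. We prove the version we need. Counting the pieces that two parallel lines cut from $\Omega$ also comes from [8]. Using second-order contact with a model solution to prove qualitative nondegeneracy goes back at least to Chen and Huang [3].

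Section 2 contains the entire proof of Theorem 1. Section 3 is a supplement, not needed for Theorem 1. It determines the optimal exponent, which appears to be new.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every bounded convex planar domain,*
$$\lambda_{\max}\big(\nabla^2u(z_0)\big)\le-c\exp\Big(-\frac{\pi}{4}\,\frac Dr\Big).$$
*The number $\pi/4$ cannot be replaced by a smaller one.*

## 2. Proof of Theorem 1

**Lemma.** *Let $G\subset\mathbb R^2$ be a bounded convex domain, and let $h\in C(\overline G)$ be harmonic in $G$ and not identically zero. Suppose that $h(z)=O(|z-z_0|^k)$ at a point $z_0\in G$, where $k\ge2$. Then $\partial G\cap\{h>0\}$ has at least $k$ connected components.*

*Proof.* In suitable polar coordinates centred at $z_0$ we have
$$h=a\rho^m\cos m\theta+O(\rho^{m+1}),\qquad a>0,\quad m\ge k.$$
So, for small $\delta$, the function $h$ is alternately positive and negative on the $2m$ radii $\{0<\rho\le\delta,\ \theta=j\pi/m\}$.

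The set $P=\{z\in\overline G:h(z)>0\}$ is relatively open in the convex set $\overline G$. Its components are therefore relatively open and polygonally connected. Each of them meets $\partial G$. Otherwise it would be an open subset of $G$ on whose boundary $h$ vanishes, contrary to the maximum principle. Hence it suffices to show that the $m$ positive radii lie in different components of $P$.

Suppose two of them lie in the same component. Join them by a simple polygonal arc in $P$ that meets these two radii only at its endpoints, and close the arc along the radii through $z_0$. This gives a simple closed polygon on which $h\ge0$. Its interior lies in $G$ by convexity, so $h\ge 0$ there too. But near $z_0$ this interior is one of the two sectors between our radii, and each of those sectors contains the initial part of a negative radius. This is a contradiction. ∎

*Proof of Theorem 1.* Rigid motions and the dilations $u\mapsto t^2u(\cdot/t)$ change neither $\varepsilon$ nor $D/r$. We may therefore assume that
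$$z_0=0,\qquad \nabla^2u(0)=\operatorname{diag}(-\varepsilon,\ \varepsilon-1),\qquad M=\frac{\pi^2}{8}-\varepsilon .$$
Let $S$ be the strip $\{|y|<\pi/2\}$, and set
$$v(x,y)=\frac{\pi^2}{8}-\frac{y^2}{2}-\varepsilon\cosh x\cos y .$$
Then $-\Delta v=1$, and $v=0$ on $\partial S$. Moreover, $v$ has the same value, gradient and Hessian at $0$ as $u$. Thus $h=u-v$ is harmonic in the convex domain $G=\Omega\cap S$, and $h(z)=O(|z|^3)$.

We claim that
$$\varepsilon\cosh D\ge\frac{\pi^2}{8}.\tag{1}$$
Suppose not. In $S$, concavity of the sine gives $\sin(|y|/2)\ge\sqrt2\,|y|/\pi$, that is, $\cos y\le1-4y^2/\pi^2$. Since $|x|\le D$ on $\overline\Omega$, we obtain
$$v\ge\Big(\frac{\pi^2}{8}-\varepsilon\cosh x\Big)\cos y>0\qquad\text{on }S\cap\overline\Omega .$$
Every point of $\partial G$ lies either in $S\cap\partial\Omega$, where $h=-v<0$, or in $\partial S\cap\overline\Omega$, where $h=u$. The first set is nonempty, so $h\not\equiv0$. Also,
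$$\partial G\cap\{h>0\}=\Omega\cap\partial S .$$
By convexity this set consists of at most two intervals. The Lemma says that it has at least three components. This contradiction proves (1).

Finally, the torsion function of a disc of radius $r$ has maximum $r^2/4$. Comparison with an inscribed disc gives $r^2/4\le M\le\pi^2/8$, so $r\le\pi/\sqrt2$. By (1),
$$\varepsilon\ \ge\ \frac{\pi^2}{8}\,e^{-D}\ \ge\ \frac{\pi^2}{8}\exp\Big(-\frac{\pi}{\sqrt2}\,\frac Dr\Big).\qquad∎$$

## 3. Supplement: the optimal exponent

### Rectangles

For $a\ge\pi/2$, the torsion function of $(-a,a)\times(-\frac\pi2,\frac\pi2)$ is
$$u=\frac{\pi^2}{8}-\frac{y^2}{2}-\frac4\pi\sum_{n\ge1,\ n\text{ odd}}\frac{(-1)^{(n-1)/2}}{n^3}\,\frac{\cosh nx}{\cosh na}\,\cos ny .$$
Its maximum point is unique [7], so by symmetry it is the origin. The series for $-u_{xx}(0)$ alternates, with terms decreasing in size. Also, $\frac\pi4\frac Dr=\frac D2\le a+\frac\pi2$. Hence
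$$\varepsilon\le-u_{xx}(0)\le\frac{4}{\pi\cosh a}\le\frac{8e^{\pi/2}}{\pi}\exp\Big(-\frac\pi4\,\frac Dr\Big).$$
Letting $a\to\infty$ proves the last sentence of Theorem 2. This is the example from [8].

### Proof of the inequality in Theorem 2

The argument of Section 2 shows that $\Omega$ extends far from $z_0$ on at least one side. Replacing the strip by a sector will show that it does so on both sides. We will also replace the inscribed disc by an ellipse.

By Theorem 1, $0<\varepsilon\le\frac12$. So there is $p\ge3$ such that
$$\varepsilon=2(p-2)A,\qquad\text{where }A=\tfrac14\Big(\sec\frac\pi p-1\Big),$$
because $2(p-2)A$ equals $\frac12$ at $p=3$ and tends to $0$ as $p\to\infty$. Put
$$\alpha=\frac{\pi}{2p},\qquad s=\frac2\pi\log\frac p4,\qquad b=\sqrt{2M}.$$
Apply the inequalities $\sec t-1\ge t^2/2\ge1-\cos t$ and $\cos t\ge1-2t/\pi$ at $t=\pi/p$. They give
$$\frac{\pi^2}{12p}\le\varepsilon\le\frac{\pi^2}{4p}.\tag{2}$$
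In particular, $\varepsilon\ge\frac{\pi^2}{48}e^{-\pi s/2}$. It therefore suffices to prove
$$D/r\ge2s-74.\tag{3}$$
We may assume that $s>37$. Then $p>e^{58}$, so both $\alpha$ and $s\alpha$ are less than $1/100$.

**Step 1: the disc $B(z_0,b)$ lies in $\Omega$.**

This follows from the classical bound $|\nabla u|^2+2u\le2M$ (see [5]), but here is a direct proof. If it fails, some supporting line of $\Omega$ is at distance less than $b$ from $z_0$. Choose coordinates with $z_0=0$ and $\overline\Omega\subset\{y<b\}$. On $G=\Omega\cap\{|y|<b\}$, the harmonic function $h=u-\frac12(b^2-y^2)$ is $O(|z|^2)$. As in Section 2, $h\not\equiv0$ and
$$\partial G\cap\{h>0\}=\Omega\cap\{y=-b\}.$$
This is at most one interval, contrary to the Lemma with $k=2$.

**Step 2: $\Omega$ is long on both sides of $z_0$.**

Normalize so that
$$z_0=(1,0),\qquad\nabla^2u(z_0)=\operatorname{diag}(-\varepsilon,\ \varepsilon-1),\qquad M=\frac{\varepsilon}{2p}.$$
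By (2), $\alpha/\sqrt3\le b\le\alpha$. We will show that
$$D\ge2sb\qquad\text{and}\qquad z_0\pm(sb/3,\,0)\in\overline\Omega.\tag{4}$$

In polar coordinates, let $W$ be the sector $\{\rho>0,\ |\theta|<\alpha\}$, and set
$$v=\frac{\rho^2}{4}\Big(\frac{\cos2\theta}{\cos2\alpha}-1\Big)-\frac{2A}{p}\,\rho^p\cos p\theta .$$
Then $-\Delta v=1$ in $W$ and $v=0$ on $\partial W$. The function $v$ is even in $y$, and $v(x,0)=A(x^2-\frac2px^p)$. Hence $v$ has the same value, gradient and Hessian at $z_0$ as $u$.

There is a point $Q\in W\cap\partial\Omega$ with $v(Q)\le0$. Otherwise, as in Section 2, $u-v$ would not vanish identically, and the part of $\partial(\Omega\cap W)$ where it is positive would be $\Omega\cap\partial W$. This set has at most two components, contrary to the Lemma with $k=3$.

Since $t\cot t$ decreases on $(0,\pi/2)$, the quotient $\sin(p\theta/2)/\sin\theta$ decreases on $(0,\alpha]$. Comparing with its value at $\alpha$ gives
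$$1-\cos p\theta\ge\frac{\sin^2\theta}{\sin^2\alpha}\qquad(|\theta|\le\alpha).$$
The first term of $v$ equals $A\rho^2(1-\sin^2\theta/\sin^2\alpha)$, so
$$v\ge A\rho^2\Big(1-\frac2p\,\rho^{p-2}\Big)\cos p\theta\qquad\text{in }W.$$
At $Q$ we therefore have $\rho^{p-2}\ge p/2$, and hence $\rho^p\ge p/2$. Since $\cos^p\alpha\ge1-p\alpha^2/2\ge\frac12$, the abscissa $x$ of $Q$ satisfies $x^p\ge p/4$. Thus
$$x-1\ge\log x\ge s\alpha\ge sb .$$

It follows that the segment $[z_0,Q]\subset W\cap\overline\Omega$ contains a point $Q'=z_0+(sb,\eta)$, and
$$|\eta|\le(1+s\alpha)\tan\alpha\le\frac{2\alpha}{\sqrt3}\le2b .$$
By Step 1 and convexity,
$$z_0+(sb/3,\,0)=\tfrac13Q'+\tfrac23\big(z_0-(0,\eta/2)\big)\in\overline\Omega .$$
The same argument applies to the reflection of $\Omega$ in the line $x=1$. In particular, $\overline\Omega$ contains points with both abscissae $1\pm sb$. This proves (4).

**Step 3: the inradius.**

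Step 1 and (4) are invariant under translations and dilations. Rescale so that $b=1$, that is, $M=\frac12$. Put the origin midway between $z_0$ and the centre of an inscribed disc of radius $r$. Taking midpoints shows that $\overline\Omega$ contains the points $(\pm s/6,0)$ and the disc $B(0,R)$, where $R=(1+r)/2$.

Consequently $\overline\Omega$ contains the ellipse centred at $0$ with horizontal semi-axis $a_1=\sqrt s/6$ and vertical semi-axis $a_2=R\sqrt{1-1/s}$. Indeed, compare the squares of the support functions in a direction $\xi$:
$$a_1^2\xi_1^2+a_2^2\xi_2^2=\frac1s\Big(\frac{s\xi_1}{6}\Big)^2+\Big(1-\frac1s\Big)R^2\xi_2^2\le\max\Big\{\Big(\frac{s\xi_1}{6}\Big)^2,\ R^2|\xi|^2\Big\}.$$
The torsion function of this ellipse is
$$\frac{1-x^2/a_1^2-y^2/a_2^2}{2\,(a_1^{-2}+a_2^{-2})},$$
and it is at most $M=\frac12$ by the maximum principle. Therefore
$$1\le\frac{36}{s}+\frac{1}{R^2(1-1/s)} .$$
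Since $r\le R^2$, we conclude that
$$\frac1r\ge\Big(1-\frac{36}s\Big)\Big(1-\frac1s\Big)\ge1-\frac{37}{s}.$$
Multiplying by $D\ge2s$ gives (3) and completes the proof of Theorem 2. ∎
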